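# A sharp triangulated form of Franke's theorem, and the algebraicity of KU-modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a ring spectrum whose homotopy ring is concentrated in degrees divisible by $N$ and has graded global dimension $d$. We prove that the derived categories of $R$ and $\pi_*R$ are equivalent as triangulated categories whenever $d<N$. This was known for $d<N-1$. The new case shows that the derived category of complex K-theory and the bootstrap class of Kasparov theory are algebraic, answering questions of Patchkoria, Bentmann and Mahanta. The bound is optimal: for every $N\geq1$ we construct an example with $d=N$ whose derived category is not algebraic.

## 1. Introduction

Write $D(R)$ for the homotopy category of modules over an $\mathbb E_1$-ring spectrum $R$, and $D(\pi_*R)$ for the derived category of dg modules over $\pi_*R$. A triangulated category is *algebraic* if it is triangle equivalent to the stable category of a Frobenius category. Every full triangulated subcategory of $D(\pi_*R)$ is algebraic.

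By work of Bousfield, Wolbert and Greenlees [Bo, Wo, Gr], $D(KU)$ and $D(\mathbb Z[u^{\pm1}])$, with $|u|=2$, are equivalent as categories. Patchkoria asked whether they are equivalent as *triangulated* categories [P1, P2]. He proved this after localization at an odd prime, and stated the 2-local and integral cases as an open problem [P2, §1]. Bentmann [Be] and Mahanta [Ma] raised the related question of whether the bootstrap class in Kasparov theory is algebraic. We solve both problems in the general setting introduced by Franke [Fr].

### The setting

Let $\mathcal A$ be an abelian category with enough projectives and an autoequivalence $\sigma$. A *splitting of order $N$* is a decomposition $\mathcal A=\prod_{i\in\mathbb Z/N}\mathcal A_i$ with $\sigma\mathcal A_i=\mathcal A_{i+1}$.

A *homology theory* on a stable ∞-category $\mathcal C$ is a homological functor $H:\mathcal C\to\mathcal A$ with a natural isomorphism $\sigma H\cong H\Sigma$. It is *adapted* if each projective of $\mathcal A$ is isomorphic to $HQ$ for some $Q$ such that
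$$H:[Q,X]\longrightarrow \operatorname{Hom}(HQ,HX)\quad\text{is bijective for all }X. \tag{1}$$
If $H$ is also conservative, then (1) holds for every $Q$ with $HQ$ projective. The basic examples are $\pi_*$ on $R$-modules and homology on dg $\pi_*R$-modules. Both take values in graded $\pi_*R$-modules.

We write $h_k\mathcal C$ for the homotopy $k$-category, obtained by $(k-1)$-truncating mapping spaces, and $h\mathcal C=h_1\mathcal C$.

### The best previous results

Suppose that $\mathcal A$ has global dimension at most $d$ and a splitting of order $N>d$, and that $H$ is conservative and adapted. Patchkoria and Pstrągowski [PP, Theorem 1.1] proved Franke's conjecture: $h_{N-d}\mathcal C$ depends only on $(\mathcal A,\sigma)$. They use the dual formulation, with injectives. By [Ps, Theorem B.6], $h_2\mathcal C$ determines the triangulation of $h\mathcal C$.

One therefore has a triangle equivalence when $N\ge d+2$. When $N=d+1$, as for $KU$, these results give only an equivalence of categories.

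Barkan [Ba] showed that $D(KU_{(p)})$ and $D(\pi_*KU_{(p)})$ are equivalent as *tensor* triangulated categories for odd $p$, but not for $p=2$. Rizzardo, Symons and Van den Bergh [RSV] recently proved a related theorem for $A_\infty$-categories over a field, with weaker bounds than [PP].

### New results

Let $S_\bullet\mathcal C$ be Waldhausen's construction. Thus $S_n\mathcal C$ is the ∞-category of chains $X_1\to\dots\to X_n$ together with all their cofibres.

**Theorem A.** *Let $\mathcal A$ have global dimension at most $d$ and a splitting of order $N>d$. Let $H:\mathcal C\to\mathcal A$ and $H':\mathcal C'\to\mathcal A$ be conservative adapted homology theories.*

1. *There is a triangle equivalence $\Phi:h\mathcal C\to h\mathcal C'$, with an isomorphism $H'\Phi\cong H$ compatible with suspension.*
2. *There is an equivalence of simplicial ∞-categories $h_{N-d}S_\bullet\mathcal C\simeq h_{N-d}S_\bullet\mathcal C'$.*

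The version with injectives follows by passing to opposite categories. Part 1 is new for $N=d+1\geq2$. Part 2 gains one categorical level for every $N$: categories of chains in $\mathcal A$ have dimension $d+1$ in general, so [PP] reaches only $h_{N-d-1}S_n\mathcal C$ for $n\ge2$.

**Corollary B.** *If $\pi_*R$ is concentrated in degrees divisible by $N$ and has graded global dimension less than $N$, then $D(R)$ and $D(\pi_*R)$ are triangle equivalent. In particular:*

1. *$D(KU)\simeq D(\mathbb Z[u^{\pm1}])$ and $D(KU_{(2)})\simeq D(\mathbb Z_{(2)}[u^{\pm1}])$ as triangulated categories.*
2. *The bootstrap class in $KK$ is triangle equivalent to the full subcategory of $D(\mathbb Z[u^{\pm1}])$ of objects with countable homology. Hence it is algebraic.*

Other examples with $N=d+1$ are $k(1)$ at $p=2$, the spectra $BP\langle 2p-4\rangle$ and $E(2p-3)$ at odd $p$, and $\mathrm{tmf}[1/6]$.

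**Theorem C.** *For every $N\geq1$ there is an $\mathbb E_1$-ring $R$ such that $\pi_*R$ is concentrated in degrees divisible by $N$ and has graded global dimension $N$, but $D(R)$ is not algebraic.*

### The method

The starting point is the classification argument of Keller, Yang and Zhou [KYZ, §3]. If a generator has a hereditary graded endomorphism ring, then every object is the cone of a map between objects with projective homology. They deduce that the homology functor is full and essentially surjective.

We apply this argument to *triangles* in place of objects. If one remembers the whole long exact sequence, a triangle has a resolution of length $d$, rather than $d+1$, by split triangles (Lemma 3.1). The same phenomenon underlies filtrated K-theory [MN]. The category of long exact sequences does not inherit the splitting of $\mathcal A$, so one cannot simply apply [PP] to it. Instead we build a category that depends only on $\mathcal A$, in which split triangles have a universal property (Proposition 4.2).

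The use of sparseness in §2 follows Bousfield and [Ps, PP]. The diagrams in §3 are the coherent Auslander–Reiten quivers of [GŠ]. The proofs use only standard facts about ∞-categories [HTT, HA, SAG], and in particular do not rely on the theorem of [PP].

**Conventions.** We write $\operatorname{Map}$ for mapping spaces and $\operatorname{map}$ for mapping spectra. We choose a universe in which $\mathcal A,\mathcal C,\mathcal C'$ are small. The hypotheses of Theorem A are in force in §§2–5. A cofibre sequence $X\to Y\to Z$ is *short* if $0\to HX\to HY\to HZ\to0$ is exact.

## 2. A truncated Yoneda functor

Let $\mathcal P\subset\mathcal A$ be the category of projectives. Let $\mathcal V$ be the stable ∞-category of functors $\mathcal P^{op}\to \mathrm{Sp}$ that preserve finite products, with the pointwise t-structure. Its heart contains $\mathcal A$, through the exact full embedding $A\mapsto\operatorname{Hom}(-,A)$. For $P\in\mathcal P$, the additive Yoneda lemma [SAG, §C.1.5] gives
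$$\operatorname{map}_{\mathcal V}(P,V)\simeq V(P).$$
Extend $\sigma$ to a t-exact autoequivalence of $\mathcal V$ by $\sigma V=V\circ\sigma^{-1}$.

**Lemma 2.1.** *There are an additive functor $\nu:\mathcal C\to\mathcal V$ and a natural equivalence $\theta:\sigma\nu\simeq\nu\Sigma$ with the following properties.*

*(a) $\nu X\in\mathcal V_{[0,N-1]}$, and $\pi_j\nu X\cong H\Sigma^{-j}X$ naturally for $0\le j<N$. The map $\pi_0\theta$ is the given isomorphism $\sigma H\cong H\Sigma$.*

*(b) Suppose $P=HQ$ is projective, and let $P\to\nu Q$ correspond to $\mathrm{id}_P$. Then*
$$\operatorname{Map}_{\mathcal C}(Q,X)\to\operatorname{Map}_{\mathcal V}(\nu Q,\nu X)\to\operatorname{Map}_{\mathcal V}(P,\nu X)$$
*exhibits the last space as the $(N-1)$-truncation of the first.*

*(c) A pushout square with corners $X,0,0,X'$ induces isomorphisms $\pi_{j-1}\nu X\to\pi_j\nu X'$ for $1\le j<N$.*

*(d) $\nu$ takes short cofibre sequences to cofibre sequences.*

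*Proof.* Let $\mathcal Q_i\subset\mathcal C$ be the full subcategory of objects whose homology is projective and lies in $\mathcal A_i$. Put $\mathcal Q=\prod_{i\in\mathbb Z/N}\mathcal Q_i$. Let $\beta:\mathcal Q\to\mathcal C$ be the direct sum functor, and put $p=H\beta:\mathcal Q\to\mathcal P$.

The functor $p$ is essentially surjective. By (1),
$$\pi_j\operatorname{Map}_{\mathcal Q}(Q,Q')=\prod_i\operatorname{Hom}(\sigma^jHQ_i,HQ_i').$$
This equals $\operatorname{Hom}(pQ,pQ')$ for $j=0$ and vanishes for $0<j<N$. So $p$ identifies $\mathcal P$ with $h_N\mathcal Q$. The mapping spaces of $\mathrm{Sp}_{[0,N-1]}$ are $(N-1)$-truncated, so [HTT, §2.3.4] gives an equivalence
$$p^*:\operatorname{Fun}(\mathcal P^{op},\mathrm{Sp}_{[0,N-1]})\xrightarrow{\ \simeq\ }\operatorname{Fun}(\mathcal Q^{op},\mathrm{Sp}_{[0,N-1]}).$$
Define $\nu$ by
$$p^*\nu X=\tau_{[0,N-1]}\operatorname{map}_{\mathcal C}(\beta(-),X).$$

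Let $s$ be the autoequivalence of $\mathcal Q$ given by $(sQ)_i=\Sigma Q_{i-1}$. Then $\beta s\simeq\Sigma\beta$ and $ps\cong\sigma p$. The natural equivalence $\operatorname{map}(\beta Q,X)\simeq\operatorname{map}(\beta sQ,\Sigma X)$ therefore descends to $\nu X\simeq(\nu\Sigma X)\circ\sigma$. This defines $\theta$.

Properties (a) and (c) follow from the definition and (1). Property (b) follows because $Q$ lies in the essential image of $\beta$. For (d), the sequence $\nu X\to\nu Y\to\nu Z$ is short exact on every homotopy object, by (a). Hence $\operatorname{cofib}(\nu X\to\nu Y)\to\nu Z$ is an equivalence. ∎

## 3. Resolving chains of cofibre sequences

For $n\geq0$ consider the strip
$$\Lambda_n=\{(i,j)\in\mathbb Z^2: i\le j\le i+n+1\}$$
with the product order. Its *boundary* consists of the points with $j=i$ or $j=i+n+1$. The other points are *interior*. Define monotone self-maps
$$u(i,j)=(i,i+n+1),\qquad v(i,j)=(j,j),\qquad g(i,j)=(j,i+n+1).$$
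The map $g$ is an automorphism that preserves the boundary and takes rectangles to rectangles. For each $b$, the points $b,ub,vb,gb$ form a rectangle $\square_b$, with $ub$ and $vb$ on the boundary.

For any stable ∞-category $\mathcal X$, let $S_n\mathcal X\subset\operatorname{Fun}(\Lambda_n,\mathcal X)$ consist of the diagrams that vanish on the boundary and take all rectangles to pushouts. For such a diagram, $\square_b$ gives $X_{gb}\simeq\Sigma X_b$.

For any $i$, restriction to the row $(i,i+1)\to\dots\to(i,i+n)$ identifies $S_n\mathcal X$ with the ∞-category of chains of $n$ objects. Indeed, the other rows are filled in by successive Kan extensions, adding one zero object, pushout or pullback at a time; compare [GŠ, §4].

A monotone map $\varphi:\mathbb Z\to\mathbb Z$ with $\varphi(x+m+1)=\varphi(x)+n+1$ induces a map $\Lambda_m\to\Lambda_n$ coordinatewise. We call such maps *periodic*. They preserve boundaries and rectangles, and commute with $u,v,g$. Every monotone map $[m]\to[n]$ has a unique periodic extension. This makes $S_\bullet\mathcal X$ a simplicial ∞-category. Restriction to $0\le i\le j\le n$ identifies it with Waldhausen's construction.

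Let $a=(i,j)$ be interior and let $Q\in\mathcal X$. Define $T_aQ\in S_n\mathcal X$ to have $i$-th row
$$0\to\dots\to0\to Q=\dots=Q,$$
with the first $Q$ at $a$. This row is left Kan extended from $a$, so
$$\operatorname{Map}(T_aQ,X)\simeq\operatorname{Map}(Q,X_a). \tag{2}$$

Put $B_a=\{(i',j'):i\le i'<j\le j'\le i+n\}$. The translates $g^rB_a$, for $r\in\mathbb Z$, are pairwise disjoint, and
$$(T_aQ)_b\simeq\begin{cases}\Sigma^rQ,&b\in g^rB_a,\\0,&b\notin\bigcup_r g^rB_a.\end{cases} \tag{3}$$
Moreover, all structure maps within $B_a$ are equivalences.

To see this, note that $\langle g\rangle$ acts freely on the interior, with fundamental domain $\{(i',j'):i\le i'<j'\le i+n\}$. At a point $(i',j')$ of this domain, $T_aQ$ is the cofibre of $(T_aQ)_{(i,i')}\to(T_aQ)_{(i,j')}$. This is $Q$ on $B_a$ and zero elsewhere. Now use $X_{gb}\simeq\Sigma X_b$.

The formula for $g$ also shows:
$$\text{points of }g^rB_a\text{ have first coordinate }<i\text{ if }r<0,\text{ and }\ge j\text{ if }r>0. \tag{4}$$

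For $X\in S_n\mathcal C$, let $\operatorname{pd}X$ be the maximum of the projective dimensions of the $HX_b$. Thus $\operatorname{pd}X\le d$. Call $X$ *elementary* if it is equivalent to a finite sum of objects $T_aQ$ with $HQ$ projective.

**Lemma 3.1.** *Let $X\in S_n\mathcal C$.*

*(a) If $\operatorname{pd}X=0$, then $X$ is elementary.*

*(b) If $\operatorname{pd}X=e>0$, there is a pointwise short cofibre sequence $K\to F\to X$ with $F$ elementary and $\operatorname{pd}K\le e-1$.*

*Proof.* (a) Put $V_l=HX_{(0,l)}$ for $1\le l\le n$. Each composite $V_i\to V_j$ belongs to a doubly infinite exact sequence of projectives. Its cokernel is therefore a $d$-th syzygy, and so is projective.

We claim that a chain $V$ of projectives in which all composites have projective cokernel is a finite sum of intervals $P[i,j]$. Here $P[i,j]$ has a projective $P$ in positions $i,\dots,j$, joined by identities, and zero elsewhere.

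Let $i$ be the first index with $V_i\ne0$. Let $I\subset V$ be the subchain with $I_j=\operatorname{im}(V_i\to V_j)$ for $j\geq i$. Each $I_j$ is a summand of $V_j$, and hence is projective. So the epimorphisms $I_j\to I_{j+1}$ split, and $I\cong\bigoplus_jP_j[i,j]$.

For a chain $W$ vanishing before position $i$, we have $\operatorname{Hom}(W,P[i,j])=\operatorname{Hom}(W_j,P)$. Each projection $I\to P_j[i,j]$ thus extends to $V$, so $I$ is a summand of $V$. A complement satisfies the same hypothesis and vanishes at $i$. The claim follows by induction.

By (3) and (4), the zeroth row of $T_{(j-n,i)}Q$ has homology $(HQ)[i,j]$. So there is an elementary $F$ whose zeroth row has homology isomorphic to $V$. By (1) and conservativity, this isomorphism lifts to an isomorphism of chains in $h\mathcal C$. A finite linear order is a free category, so it lifts further to an equivalence of chains in $\mathcal C$. Hence $F\simeq X$.

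(b) For each $a=(i,j)$ with $0\le i<j\le n$, choose $Q_a\to X_a$ with $HQ_a$ projective and $HQ_a\to HX_a$ epic. By (2), these maps give $F=\bigoplus_aT_aQ_a\to X$. This is epic on homology on a fundamental domain for $g$, and hence everywhere. Let $K$ be its fibre. The sequences $0\to HK_b\to HF_b\to HX_b\to0$ are exact with projective middle term, so $\operatorname{pd}K\le e-1$. ∎

## 4. A common target

Let $\mathcal E_n$ be the ∞-category of pairs consisting of

- a diagram $M:\Lambda_n\to\mathcal V$ that vanishes on the boundary, and
- a natural equivalence $\sigma M\simeq M\circ g$.

No exactness condition is imposed. The category $\mathcal E_n$ is stable, its limits and colimits are pointwise, and it depends only on $(\mathcal A,\sigma)$.

Regard $\theta$ as a natural equivalence $\sigma\nu X\simeq\nu X'$ on the ∞-category of pushout squares with corners $X,0,0,X'$. Applying it to the squares $X(\square_b)$ defines an additive functor
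$$\nu_n:S_n\mathcal C\to\mathcal E_n,\qquad X\mapsto\bigl(\nu\circ X,\ \theta_{X(\square_{-})}\bigr).$$
This formula uses only $u,v,g$. So the functors $\nu_n$ commute strictly with restriction along periodic maps.

Fix an interior point $a=(i,j)$ and a projective $P\in\mathcal P$. Form $T_aP$ in $S_n\mathcal V$, and let
$$L=\tau_{\ge0}T_aP$$
be its pointwise connective cover.

**Lemma 4.1.** *If $Y:\Lambda_n\to\mathcal V$ vanishes on the boundary, then evaluation at $a$ is an equivalence $\operatorname{map}(L,Y)\to\operatorname{map}(P,Y_a)$.*

*Proof.* Let $U=\{b:b\ge a\}$. It contains $g^rB_a$ for $r\geq0$, and by (4) it is disjoint from $g^rB_a$ for $r<0$. So by (3), $L$ agrees with $T_aP$ on $U$ and vanishes elsewhere. Since $U$ is upward closed, $L$ is left Kan extended from $U$. We may therefore compute the mapping spectrum over $U$.

Enumerate $U$ as $b_0=a,b_1,b_2,\dots$ with nondecreasing coordinate sums. Put $U_s=\{b_0,\dots,b_s\}$. For $s\geq1$, the point $b=b_s$ is maximal in $U_s$. Thus the fibre of
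$$\operatorname{map}(L|_{U_s},Y|_{U_s})\to\operatorname{map}(L|_{U_{s-1}},Y|_{U_{s-1}})$$
is $\operatorname{map}(\operatorname{cofib}\lambda_b,Y_b)$, where
$$\lambda_b:\operatorname*{colim}_{c\in U,\ c<b}L_c\to L_b.$$
We show that this fibre vanishes. There are three cases.

- If $b$ is on the boundary, then $Y_b=0$.
- If $b$ is interior and lies in the row or column of $a$, then the points from $a$ to $b$ form a chain in $B_a$. So $\lambda_b$ is an equivalence.
- Otherwise $b=(i',j')$ is interior with $i'>i$ and $j'>j$. The span
$$(i'-1,j')\leftarrow(i'-1,j'-1)\to(i',j'-1)$$
lies in $U$. For $c<b$, the part of the span above $c$ is either one point or the whole span. Hence the span is cofinal in $\{c\in U:c<b\}$. As $T_aP$ takes rectangles to pushouts, $\lambda_b$ is an equivalence.

Passing to the limit over $s$ proves the lemma. ∎

**Proposition 4.2.** *Let $Q\in\mathcal C$ with $HQ=P$ projective. If $M\in\mathcal E_n$ takes values in $\mathcal V_{\le N-1}$, then evaluation at $a$, followed by restriction along $P\to\nu Q$, is an equivalence*
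$$\operatorname{Map}_{\mathcal E_n}(\nu_nT_aQ,M)\xrightarrow{\ \simeq\ }\operatorname{Map}_{\mathcal V}(P,M_a).$$

*Proof.* Let $\alpha$ be the autoequivalence $Y\mapsto\sigma^{-1}(Y\circ g)$ of the ∞-category of diagrams vanishing on the boundary. Then $\mathcal E_n$ is the ∞-category of pairs $(M,\ M\simeq\alpha M)$. Put
$$F=\bigoplus_{r\in\mathbb Z}\alpha^rL,$$
with its tautological equivalence $F\simeq\alpha F$.

For any $M\in\mathcal E_n$, the spectrum $\operatorname{map}_{\mathcal E_n}(F,M)$ is the equalizer of the identity and the shift on $\prod_{\mathbb Z}\operatorname{map}(L,M)$. By Lemma 4.1,
$$\operatorname{map}_{\mathcal E_n}(F,M)\simeq\operatorname{map}(L,M)\simeq\operatorname{map}(P,M_a). \tag{5}$$
Write $G=\nu_nT_aQ$. Under (5), the map $P\to\nu Q=G_a$ gives $f:F\to G$. Both diagrams are pointwise connective. We claim that $\pi_l f_b$ is an isomorphism for all $b$ and all $0\le l<N$.

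First let $l=0$. By (3), both $\pi_0F$ and $\pi_0G$ vanish outside $\bigcup_rg^rB_a$. Since $f$ is a morphism of $\mathcal E_n$, we have $f_{gb}\simeq\sigma f_b$. So it suffices to treat $b\in B_a$. On $B_a$ we have $\pi_0F=\pi_0L$, because the translates of $B_a$ are disjoint. There, all structure maps of $\pi_0F$ and $\pi_0G$ are isomorphisms. At $a$, the map $\pi_0f_a$ is $\mathrm{id}_P$. This proves the claim for $l=0$.

Now let $1\le l<N$. The rectangle $\square_b$ gives a commutative square
$$\begin{array}{ccc}\pi_{l-1}F_b&\longrightarrow&\pi_lF_{gb}\\ \downarrow&&\downarrow\\ \pi_{l-1}G_b&\longrightarrow&\pi_lG_{gb}.\end{array}$$
The bottom map is an isomorphism by Lemma 2.1(c). The top map is an isomorphism because $F$ is the pointwise connective cover of $\bigoplus_r\alpha^rT_aP$, which belongs to $S_n\mathcal V$. Since $g$ is bijective, the claim follows by induction on $l$.

As $G$ takes values in $\mathcal V_{\le N-1}$, the fibre $K$ of $f$ takes values in $\mathcal V_{\ge N}$. Let $M$ be as in the statement. The spectrum $\operatorname{map}_{\mathcal E_n}(K,M)$ is an iterated limit of mapping spectra from objects of $\mathcal V_{\ge N}$ to objects of $\mathcal V_{\le N-1}$. Its homotopy groups therefore vanish in degrees $\ge0$. Hence $\operatorname{Map}(G,M)\to\operatorname{Map}(F,M)$ is an equivalence, and (5) finishes the proof. ∎

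## 5. Proof of Theorem A

**Proposition 5.1.** *Let $X,Y\in S_n\mathcal C$ with $\operatorname{pd}X\le e\le d$. Then*
$$\pi_l\operatorname{Map}(X,Y)\to\pi_l\operatorname{Map}(\nu_nX,\nu_nY)$$
*is bijective for $0\le l<N-e$ and surjective for $l=N-e$.*

*Proof.* These maps are homomorphisms of abelian groups, since $\nu_n$ is additive. We induct on $e$.

For $e=0$, Lemma 3.1(a) reduces us to $X=T_aQ$ with $HQ$ projective. By (2), Proposition 4.2 and Lemma 2.1(b), the map of mapping spaces is then an $(N-1)$-truncation. This proves the case $e=0$.

If $\operatorname{pd}X=e>0$, choose $K\to F\to X$ as in Lemma 3.1(b). By Lemma 2.1(d), its image under $\nu_n$ is a cofibre sequence. Abbreviate $\pi_l\operatorname{Map}(Z,Y)$ by $\langle Z\rangle_l$. The exact sequence
$$\langle F\rangle_{l+1}\to\langle K\rangle_{l+1}\to\langle X\rangle_l\to\langle F\rangle_l\to\langle K\rangle_l$$
maps to the corresponding exact sequence in $\mathcal E_n$. By induction, the comparison maps for $F$ and $K$ are bijective in degrees $\le N-e$ and surjective in degree $N-e+1$. The five lemma gives bijectivity for $l<N-e$, and the four lemma gives surjectivity for $l=N-e$. ∎

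In particular $\nu_n$ is fully faithful on homotopy $(N-d)$-categories. Let $\nu'_n:S_n\mathcal C'\to\mathcal E_n$ be the functor constructed from $H'$.

**Proposition 5.2.** *The functors $\nu_n$ and $\nu_n'$ have the same essential image.*

*Proof.* By symmetry, it suffices to show that every $\nu_n'X'$ lies in the essential image of $\nu_n$. We induct on $\operatorname{pd}X'$.

Suppose $HQ\cong H'Q'$ is projective. By Proposition 4.2, the objects $\nu_nT_aQ$ and $\nu_n'T_aQ'$ corepresent the same functor on the full subcategory of pointwise $(N-1)$-truncated objects of $\mathcal E_n$. Both belong to that subcategory, so they are equivalent. With Lemma 3.1(a), this settles the case $\operatorname{pd}X'=0$.

Otherwise choose $K'\to F'\to X'$ as in Lemma 3.1(b). By induction, $\nu_n'K'\simeq\nu_nK$ and $\nu_n'F'\simeq\nu_nF$ for some $K,F\in S_n\mathcal C$. By Proposition 5.1, the resulting map $\nu_nK\to\nu_nF$ is homotopic to $\nu_nf$ for some $f:K\to F$.

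Taking $\pi_0$ identifies $Hf_b$ with the monomorphism $H'K'_b\to H'F'_b$. So $K\to F\to\operatorname{cofib}f$ is pointwise short. Lemma 2.1(d), applied in both categories, gives
$$\nu_n(\operatorname{cofib}f)\simeq\operatorname{cofib}(\nu_nf)\simeq\nu_n'X'.\qquad∎$$

Let $\mathcal M_n\subset\mathcal E_n$ be the full subcategory on this common image. These subcategories are preserved by restriction along periodic maps. We obtain maps of simplicial ∞-categories
$$h_{N-d}S_\bullet\mathcal C\longrightarrow h_{N-d}\mathcal M_\bullet\longleftarrow h_{N-d}S_\bullet\mathcal C'.$$
Both are levelwise equivalences, by Propositions 5.1 and 5.2. This proves part 2 of Theorem A.

For part 1, we express the suspension and the distinguished triangles in terms of restrictions.

Let $t:\Lambda_1\to\Lambda_1$ be the periodic automorphism induced by $x\mapsto x+1$. For $b=(i,j)\in\Lambda_2$, let $e_b:\Lambda_1\to\Lambda_2$ be the periodic map determined by $0\mapsto i$ and $1\mapsto j$. Then
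$$e_b(0,1)=b,\qquad e_b\circ t=e_{gb}.$$
The map $\Lambda_2\times\Lambda_1\to\Lambda_2$ given by $(b,c)\mapsto e_b(c)$ is monotone, and it commutes with $u,v,g$ in the variable $c$. Restriction along it gives functors
$$S_2\mathcal C\to\operatorname{Fun}(\Lambda_2,S_1\mathcal C),\qquad \mathcal M_2\to\operatorname{Fun}(\Lambda_2,\mathcal M_1).$$
These commute strictly with $\nu_2$ and $\nu_1$, by the formula defining $\nu_n$. Thus each object $Z$ of $S_2\mathcal C$ or $\mathcal M_2$ determines a sequence
$$\Delta(Z):\quad e_{(0,1)}^*Z\to e_{(0,2)}^*Z\to e_{(1,2)}^*Z\to e_{(1,3)}^*Z=t^*e_{(0,1)}^*Z.$$
Equip $hS_1\mathcal C$ and $h\mathcal M_1$ with the shift $t^*$. In each, call a triangle distinguished if it is isomorphic to some $\Delta(Z)$.

Evaluation at $(0,1)$ is an equivalence $hS_1\mathcal C\to h\mathcal C$. It intertwines $t^*$ with $\Sigma$, by means of the square $\square_{(0,1)}$. It takes $\Delta(X)$ to the triangle defined by the two pushout squares
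$$\begin{array}{ccccc}X_{(0,1)}&\to&X_{(0,2)}&\to&0\\ \downarrow&&\downarrow&&\downarrow\\ 0&\to&X_{(1,2)}&\to&X_{(1,3)},\end{array}$$
where the outer rectangle identifies $X_{(1,3)}$ with $\Sigma X_{(0,1)}$. This is the definition of the distinguished triangles of $h\mathcal C$ [HA, Definition 1.1.2.11]. So the structure on $hS_1\mathcal C$ is the usual triangulation of $h\mathcal C$.

The equivalence $\nu_1:hS_1\mathcal C\to h\mathcal M_1$ commutes with $t^*$ and satisfies $\nu_1\Delta(X)=\Delta(\nu_2X)$. Since $\nu_2$ is essentially surjective onto $\mathcal M_2$, the functor $\nu_1$ preserves and reflects distinguished triangles. The same holds for $\nu_1'$. Hence
$$\Phi:h\mathcal C\simeq h\mathcal M_1\simeq h\mathcal C'$$
is a triangle equivalence.

Finally, the functor $M\mapsto\pi_0M_{(0,1)}$ on $h\mathcal M_1$ has a suspension isomorphism $\sigma\pi_0M_{(0,1)}\cong\pi_0M_{(1,2)}$, supplied by the structure of $M$. By Lemma 2.1(a), it pulls back to $H$ and to $H'$ with their given suspension isomorphisms. This completes the proof of Theorem A. ∎

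## 6. Proof of Corollary B

Take $\mathcal A$ to be the category of graded $\pi_*R$-modules, with $\mathcal A_i$ the modules concentrated in degrees congruent to $i$ modulo $N$. Homotopy of $R$-modules and homology of dg $\pi_*R$-modules are conservative. They are adapted, because free modules are realized by sums of shifts of the ring, and idempotents split. So Theorem A applies.

The graded rings $\mathbb Z[u^{\pm1}]$ and $\mathbb Z_{(2)}[u^{\pm1}]$ are even and graded hereditary. Taking $N=2$ and $d=1$ gives assertion 1.

The bootstrap class $\mathfrak B\subset KK$ is generated by $\mathbb C$ under triangles and countable direct sums. By [DEKM], there are a ring spectrum $\mathbf K(\mathbb C)$ with homotopy ring $\mathbb Z[u^{\pm1}]$ and a triangle functor
$$\mathbf K:KK\to D(\mathbf K(\mathbb C))$$
that induces isomorphisms $KK_*(\mathbb C,A)\cong\pi_*\mathbf K(A)$.

This functor preserves countable sums, because K-theory does. It is therefore fully faithful on $\mathfrak B$. The image of $\mathfrak B$ consists of the modules with countable homotopy groups, since every such module is the cone of a map between countably generated free modules. Composing with $\Phi$, which preserves homology, gives assertion 2. ∎

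**Remark.** In the classical description of $D(KU)$, an object is the sum of an even and an odd part. A morphism is a matrix: its diagonal entries are induced maps on homotopy, and its off-diagonal entries are the extension classes given by the homotopy of cones. A triangle equivalence compatible with homology preserves both kinds of entry. So $\Phi$ realizes the classical matrix description. It does not come from an equivalence of stable ∞-categories [P1], and at $p=2$ it cannot be made a tensor equivalence [Ba].

## 7. Proof of Theorem C

In an algebraic triangulated category, the cone $X/2$ of $2\cdot\mathrm{id}_X$ satisfies $2\cdot\mathrm{id}_{X/2}=0$ [Sc]. We construct examples where this fails. We identify ordinary rings with their Eilenberg–Mac Lane spectra. Unadorned tensor products are over the sphere spectrum $\mathbb S$.

### A gluing construction

Let $k$ and $\Gamma$ be commutative rings, and let $M$ be a $k\otimes\Gamma$-module spectrum. Let $\mathcal C$ be the stable ∞-category of triples $(W,Y,\phi)$, where $W$ is a $k$-module spectrum, $Y$ is a $\Gamma$-module spectrum, and $\phi:W\otimes_kM\to Y$ is $\Gamma$-linear.

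The objects $G_1=(k,M,\mathrm{id})$ and $G_2=(0,\Gamma,0)$ corepresent $W$ and $Y$, so they are compact generators. By the Schwede–Shipley theorem [HA, Theorem 7.1.2.1], $h\mathcal C\simeq D(R)$ for $R=\operatorname{End}(G_1\oplus G_2)$. We have
$$\pi_*R=\begin{pmatrix}k&\pi_*M\\0&\Gamma\end{pmatrix}.$$

Put $\gamma=\operatorname{gl.dim}\Gamma$. A graded $\pi_*R$-module of the form $(0,Y)$ has projective dimension at most $\gamma$. The module $(k,0)$ is the quotient of the projective $(k,\pi_*M)$ by $(0,\pi_*M)$, so its projective dimension is at most $\gamma+1$. Resolving $W$ over $k$ bounds the projective dimension of $(W,0)$ by $\gamma+1+\operatorname{gl.dim}k$. Every module is an extension of some $(W,0)$ by some $(0,Y)$. Hence
$$\operatorname{gl.dim}\pi_*R\le\operatorname{gl.dim}\Gamma+\operatorname{gl.dim}k+1. \tag{6}$$

Given a cofibre sequence $U\to M\xrightarrow{q}Y$ of $\Gamma$-modules, put $X=(k,Y,q)$. This is the cofibre of $(0,U,0)\to G_1$. So the spectrum $E=\operatorname{map}(X,X)$ is the fibre of the map
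$$\kappa:k\to\operatorname{map}_\Gamma(U,Y)$$
adjoint to $k\otimes U\to k\otimes M\to M\to Y$. Since $X/2\simeq(\mathbb S/2)\otimes X$, we have
$$[X/2,X/2]\cong[\mathbb S/2,\ (\mathbb S/2)\otimes E]. \tag{7}$$
We will arrange that this group is not killed by 2.

Recall that $2\cdot\mathrm{id}_{\mathbb S/2}$ is nonzero and has mod 2 Adams filtration exactly one. Indeed, $Sq^2$ acts nontrivially on the cohomology of its cofibre $(\mathbb S/2)\otimes(\mathbb S/2)$.

### The case $N=1$

Take $k=\Gamma=U=\mathbb F_2$ and $M=k\otimes\Gamma$. Let $U\to M$ be induced by the unit of $k$. By (6), $\pi_*R$ is graded hereditary.

Let $I$ be the fibre of $\mathbb S\to\mathbb F_2$. Then $Y=\Sigma I\otimes\mathbb F_2$, and $\kappa$ is the composite
$$\mathbb F_2\to\Sigma I\to\Sigma I\otimes\mathbb F_2.$$
By the octahedral axiom, $E\simeq\operatorname{cofib}(I\otimes I\to\mathbb S)$. If (7) were killed by 2, then $2\cdot\mathrm{id}_{\mathbb S/2}$ would lift to $(\mathbb S/2)\otimes I\otimes I$. It would then have Adams filtration at least two, a contradiction.

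### The case $N\geq2$

Take $k=\mathbb Z$ and $\Gamma=\mathbb F_2[y_1,\dots,y_{N-2}]$, concentrated in degree zero. Let $U=\Gamma/(y_1,\dots,y_{N-2})$. The Koszul resolution gives
$$\operatorname{map}_\Gamma(U,\Sigma^N\Gamma)\simeq\Sigma^2\mathbb F_2.$$
Let $\epsilon:\Sigma^2U\to\Sigma^N\Gamma$ represent the generator.

The $\mathbb Z\otimes\mathbb F_2$-module $M_0=\tau_{\le2}(\mathbb Z\otimes\mathbb F_2)$ has homotopy $\mathbb F_2$ in degrees 0 and 2, and zero otherwise. Let $\iota:\Sigma^2\mathbb F_2\to M_0$ be its 2-connective cover. Define $M$ as the pushout of $\mathbb Z\otimes\Gamma$-modules
$$\begin{array}{ccc}\Sigma^2U&\xrightarrow{\ \iota\otimes1\ }&M_0\otimes_{\mathbb F_2}U\\ {\scriptstyle\epsilon}\downarrow&&\downarrow\\ \Sigma^N\Gamma&\longrightarrow&M.\end{array}$$
In the left column, $\mathbb Z\otimes\Gamma$ acts through its truncation $\Gamma$.

The unit and $\iota$ split $M_0$ as $\mathbb F_2\oplus\Sigma^2\mathbb F_2$ over $\mathbb F_2$. So $M\simeq U\oplus\Sigma^N\Gamma$ as a $\Gamma$-module. Thus $\pi_*R$ is concentrated in degrees $0$ and $N$. By (6), its global dimension is at most $N$.

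Use the split sequence $U\to M\to Y=\Sigma^N\Gamma$. By construction, $\kappa$ is the composite
$$\mathbb Z\to\mathbb Z\otimes\mathbb F_2\to M_0\to\Sigma^2\mathbb F_2\simeq\operatorname{map}_\Gamma(U,Y).$$
Its $\mathbb F_2$-linear extension to $\mathbb Z\otimes\mathbb F_2$ is nonzero on $\pi_2$. So $\kappa$ is the unique nonzero class $Sq^2\in H^2(H\mathbb Z;\mathbb F_2)$. This is the first k-invariant of the sphere, and therefore $E\simeq\tau_{\le1}\mathbb S$.

The spectrum $\mathbb S/2$ has cells only in dimensions 0 and 1, so $[\mathbb S/2,(\mathbb S/2)\otimes\tau_{\ge2}\mathbb S]=0$. Hence $[\mathbb S/2,\mathbb S/2]$ injects into (7), which is therefore not killed by 2.

In both cases $D(R)$ is not algebraic. By Corollary B, the global dimension of $\pi_*R$ cannot be less than $N$, so it equals $N$. ∎

Theorem C shows that the general bound cannot be improved. It does not decide individual boundary cases such as $ku$. Likewise, Corollary B concerns the bootstrap class and not the whole Kasparov category.
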